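\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\SP}{\mathrm{S}}
\newcommand{\HS}{\mbox{\rm H--S}}
\newcommand{\ES}{\mbox{\rm E--S}}
\newcommand{\XS}{\mbox{\rm X--S}}
\newcommand{\CV}{\{\cc{V}\}}
\newcommand{\CR}{\{\cc{R}\}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\yes}{\mbox{\rm\textsc{yes}}}
\newcommand{\no}{\mbox{\rm\textsc{no}}}
\newcommand{\HORN}{\mathsf{HORN}}

\begin{document}

\title{Near-optimal transfer theorems for hidden constraint satisfaction problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the trial and error model of Bei, Chen and Zhang, the constraints of an instance are hidden, and an oracle answers each wrong assignment by naming a violated constraint. Ivanyos, Kulkarni, Qiao, Santha and Sundaram proved transfer theorems that reduce such a problem to an ordinary CSP whose constraints are unions of the original ones. For $m$ constraints, their bound on the trials and on the calls to a solver is about $mD$, where $D$ is the length of the longest chain of unions.

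We replace $D$ by the VC dimension $d$ of the unions, which can be exponentially smaller. If there are $N$ candidates for each constraint, then $O(m^2d\log N)$ trials and an expected $O(m^2d\log^3(mN))$ solver calls suffice, for every type of revealing oracle. The trial bound is optimal up to a factor $\log m$. For relations generated by polynomially many chains we obtain a deterministic polynomial time equivalence, even when $N$ and $D$ are exponential. Finally, for every CSP, a solver for the unions can be used to come within a factor $m^2$ times logarithms of the optimal number of trials for that CSP.
\end{abstract}

\section{Introduction}

Bei, Chen and Zhang \cite{BCZ13} introduced a model in which an algorithm must solve a constraint satisfaction problem (CSP) without seeing its constraints. The algorithm submits assignments, called \emph{trials}. An oracle either accepts a trial or returns the index of a violated constraint, chosen adversarially. Ivanyos, Kulkarni, Qiao, Santha and Sundaram \cite{IKQSS18} considered oracles that may also disclose the variables or the relation of that constraint. Their main result, the \emph{transfer theorem}, reduces each hidden problem to an ordinary \emph{union problem}, and conversely. A constraint of the union problem is a union of constraints that the oracle's disclosure does not tell apart.

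Their reduction keeps, for each hidden constraint, the union of all candidates not yet refuted, and submits a solution of these unions. Every failed trial shrinks one union, but possibly by very little. The cost is therefore governed by the length of the longest chain of unions. In this paper we give a reduction whose cost does not depend on that length.

\paragraph{Dimension and breadth.}
Let $m$ be the number of hidden constraints, and let $N$ bound the number of candidates for one of them, given what the oracle discloses. The \emph{dimension} $D$ is the length of the longest strictly increasing chain of unions of candidates. The \emph{breadth} $d$ is the largest number of candidates none of which is covered by the others. Equivalently, it is the VC dimension of the family of unions. We always have $d<D\le N+1$. For a chain of $N$ nonempty sets, $d=1$ and $D=N+1$.

\begin{example}\label{ex:horn}
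{\rm Let the variables range over the $n$-bit integers, and let each constraint be an implication $x_u\ge\alpha\Rightarrow x_v\ge\beta$. The oracle discloses $u$ and $v$, but not $\alpha$ or $\beta$. A union of such implications on the same pair is again an implication, determined by the largest $\alpha$ and the smallest $\beta$. So the union problem is the original one, which is easy, and $d=2$. However, $D>2^n$, and the bound of \cite{IKQSS18} for the hidden problem is exponential.}
\end{example}

\noindent{\bf Transfer Theorem (informal statement)} {\em For every CSP and every type of revealing oracle, the hidden problem can be solved with $O(m^2d\log N)$ trials and an expected $O(m^2d\log^3(mN))$ calls to a solver for the union problem. If the solver takes time $T$ and evaluating a constraint takes time $\comp$, the expected running time is $d\cdot\poly(m,\log N)\cdot(T+N\cdot\comp)$.}

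\medskip
The precise statement is Theorem~\ref{thm:main}. The corresponding time bound in \cite[Theorem~3.1]{IKQSS18} is $O(mD\cdot(T+N\cdot\comp))$. Theorem~\ref{thm:lower} gives CSPs that need $\Omega(m^2d\log N/\log m)$ trials, even with randomness and unlimited time. Thus the linear dependence on $d\log N$ and the quadratic dependence on $m$ are both necessary, up to a factor $\log m$.

The running time above still contains $N$, because the candidates are listed. This can be avoided when they have a \emph{threshold presentation}, that is, when they are generated by polynomially many explicitly given chains.

\medskip
\noindent{\bf Transfer Theorem for thresholds (informal statement)} {\em If the candidates have a threshold presentation, then the hidden problem and the union problem are equivalent under deterministic polynomial time reductions. The chains may be exponentially long.}

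\medskip
\noindent{\bf Example~\ref{ex:horn} continued.} Each implication is the union of a set $\{x_u<\alpha\}$ and a set $\{x_v\ge\beta\}$, and these sets form two chains. Hence the hidden problem is solvable in polynomial time, with $O(m^2n)$ trials.

\medskip
Another consequence concerns constraints $f_j(x)\le c_j$ with arbitrary efficiently computable functions $f_j$. Hiding the numbers $c_j$ costs only a polynomial factor, with no convexity assumption.

A particular CSP may need far fewer trials than its breadth suggests. Our last transfer theorem (Theorem~\ref{thm:competitive}) adapts to this automatically. If any randomized algorithm, however slow, solves the hidden problem with $Q$ trials, then an expected $Q+1$ times $m^2$ times two logarithmic factors suffice for an algorithm that runs in time polynomial in $m$, $N$ and the assignment length, given the solver.

\paragraph{The method.}
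We put weights on the candidates and look for an assignment that satisfies a noticeable share of the weight for \emph{every} hidden constraint. Such a trial makes progress whichever index the oracle names. The difficulty is that the solver accepts only unions, and that it may report that the unions we give it have no solution. We turn this report into progress too. It yields sets of candidates of small total weight, one of which contains a true constraint if the hidden instance is satisfiable. We double the weights of all these sets, without learning which one is right.

\paragraph{Comparisons with earlier work.}
To our knowledge, the transfer theorems of \cite{IKQSS18} are the strongest general reductions known in this model. Other work treats particular problems or stronger oracles, such as linear programming \cite{BCZ15} and satisfiability with probabilistic trials \cite{ABGSSZ16}. The polynomial equivalences in \cite[Corollary~3.4]{IKQSS18} assume a constant number of relations, a constant arity, or both, and their proof works whenever $N$ is polynomial. All these cases have threshold presentations. Theorem~\ref{thm:main} retains the trial bound $mD+1$, and its new bounds are better when $D$ exceeds $md$ by more than logarithmic factors. We do not treat the promise problems of \cite{IKQSS18}.

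Several ingredients are known. The weight updates descend from weighted majority \cite{LW94} and Clarkson's reweighting method \cite{Cla95}. Choo, Goldberg and Teh \cite{CGT26} recently applied the latter to unknown linear constraints that can be queried separately. Breadth is a centred star number \cite{HY15,Han24}, and Lemma~\ref{lem:breadth}(a) is a form of Hanneke and Yang's bound on the disagreement coefficient. When the oracle gives only an index, $d$ and $D-1$ correspond to the non-redundancy and the chain length \cite{BCK20} of the complemented relations. For a fixed relation, these two were recently separated by a slowly growing factor \cite{BGP26}. Our exponential gaps between $d$ and $D$ come from relations that vary with $n$. Section~\ref{sec:competitive} uses Angluin's approximate fingerprint argument \cite{Ang90} and the greedy packing of Bar-Yehuda and Even \cite{BE81}. Feldman \cite{Fel17} combines a dimension of that kind with multiplicative weights for statistical queries. What we add is a way to run such a scheme through a solver for unions, and the resulting bounds.

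\paragraph{Organization.}
Section~\ref{sec:prelims} fixes the model and proves two lemmas on breadth. Section~\ref{sec:transfer} contains the main transfer theorem. Thresholds and their applications are treated in Section~\ref{sec:thresholds}, the comparison with the optimal number of trials in Section~\ref{sec:competitive}, and the lower bound in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Hidden CSPs and their union problems}

We use the framework of \cite{IKQSS18}. For each $n$, a CSP $\SP$ specifies an alphabet of size $w$, a number $\ell$ of variables, a nonempty set $W$ of admissible assignments, and a set $\cc R$ of $s$ relations of arity $q$. A \emph{constraint} applies a relation to a \emph{scope}, which is a $q$-tuple of distinct variables. We view a constraint as the set of assignments in $W$ that satisfy it. An instance is a sequence $(C_1,\ldots,C_m)$ of constraints. To solve it is to output an element of $\bigcap_jC_j$, or $\no$ if there is none.

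\paragraph{The oracles.}
To handle all oracles at once, we give every possible constraint a \emph{label}, and write $\cc F_\lambda$ for the family of constraints with label $\lambda$. In the \emph{hidden problem}, the algorithm is given $n$ and $m$. On a trial $a\in W$, the oracle says $\yes$ if $a$ is a solution. Otherwise it returns some $j$ with $a\notin C_j$, together with the label $\lambda_j$ of $C_j$.

In the \emph{union problem}, each constraint is given explicitly, as a list of members of a single family $\cc F_\lambda$, and stands for their union. A \emph{solver} is an algorithm for this problem. On the empty instance it returns an element of $W$. The three cases of \cite{IKQSS18} are the following.

\begin{center}
\begin{tabular}{llll}
hidden problem & label & $|\cc F_\lambda|$ & union problem\\ \hline
$\HS_{\CV}$ & the scope & $s$ & $\bigcup\SP$\\
$\HS_{\CR}$ & the relation & $\ell!/(\ell-q)!$ & $\ES$\\
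$\HS_{\emptyset}$ & a constant & $s\cdot\ell!/(\ell-q)!$ & $\bigcup\XS$
\end{tabular}
\end{center}

\paragraph{The parameters.}
Families are indexed, so a set may occur more than once. Let $N\ge2$ bound the size of every $\cc F_\lambda$. Let $D$ bound the number of sets in a strictly increasing chain of unions of members of one $\cc F_\lambda$, the empty union included. Let $\comp$ bound the time to produce a member of $\cc F_\lambda$ from $\lambda$ and its index, and to evaluate it on an assignment.

The \emph{trial complexity} $Q=Q(n,m)$ is the least depth of a randomized decision tree of trials that outputs a solution with probability at least $2/3$, for every satisfiable instance with $m$ constraints and every oracle for it. Running time plays no role in $Q$.

\subsection{Breadth}

The \emph{breadth} of a family $\cc F$ of subsets of $W$ is the largest $d$ for which there are $R_1,\ldots,R_d\in\cc F$ and $a_1,\ldots,a_d\in W$ such that $a_i\in R_{i'}$ exactly when $i=i'$. The unions of the $R_i$ shatter these points. Conversely, if unions of members shatter a set, then each of its points is cut out by a single member. So the breadth is the VC dimension of the family of unions. From now on $d$, with $1\le d\le N$, is a known upper bound on the breadth of every $\cc F_\lambda$.

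For $A\subseteq W$, let $\Gamma(A)$ be the set of members of the family under discussion that meet $A$. We write $\Gamma(a)$ for $\Gamma(\{a\})$.

\begin{lemma}\label{lem:breadth}
Let $\cc F$ have at most $N$ members and breadth at most $d$.

(a) If $\omega$ is a nonnegative weighting of $\cc F$ and $\omega(\Gamma(a))\le x$ for all $a\in A$, where $x\ge0$, then $\omega(\Gamma(A))\le dx$.

(b) There are at most $(N+1)^d$ distinct sets $\Gamma(A)$.
\end{lemma}

\begin{proof}
For (a), take a minimal $A'\subseteq A$ with $\Gamma(A')=\Gamma(A)$. For each $a\in A'$, some member meets $A'$ exactly in $a$. Hence $|A'|\le d$, and the bound follows.

For (b), let $U$ be the union of the members that avoid $A$. Then $\Gamma(A)=\{R:R\not\subseteq U\}$. In a minimal list of members with union $U$, each member has a point lying in no other. So $U$ is a union of at most $d$ members.
\end{proof}

\begin{lemma}\label{lem:sample}
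Let $\cc F$ be as above, let $\mu$ be a distribution on $\cc F$, and let $0<\varepsilon,\eta<1$. Let $\hat\mu$ be the empirical distribution of
$K=\lceil(2/\varepsilon)(d\log_2(N+1)+\log_2(2/\eta))\rceil$
independent draws from $\mu$. With probability at least $1-\eta$ the sample is \emph{good}, meaning that for all $A\subseteq W$,
\[
\hat\mu(\Gamma(A))\le2\mu(\Gamma(A))+\varepsilon
\qquad\mbox{and}\qquad
\mu(\Gamma(A))\le2\hat\mu(\Gamma(A))+\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix $A$, and put $p=\mu(\Gamma(A))$ and $X=K\hat\mu(\Gamma(A))$. Then $\mathbb E\,2^X\le e^{Kp}$ and $\mathbb E\,2^{-X}\le e^{-Kp/2}$. By Markov's inequality, the first condition fails with probability at most $2^{-K\varepsilon}$ and the second with probability at most $2^{-K\varepsilon/2}$. Take a union bound using Lemma~\ref{lem:breadth}(b).
\end{proof}

\section{A Transfer Theorem in Terms of Breadth}\label{sec:transfer}

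\begin{theorem}\label{thm:main}
Consider any CSP with any labelling. Suppose that the union problem is solvable in time $T$ on instances with at most $m$ constraints.

(a) The hidden problem has a zero-error randomized algorithm that always makes at most
\[
\min\{mD+1,\;O(m^2d\log N)\}
\]
trials. It makes an expected $O(m^2d\log^3(mN))$ solver calls, and its expected running time is $d\cdot\poly(m,\log N)\cdot(T+N\cdot\comp)$.

(b) The same trial bound is attained deterministically in time $\poly(m,N)\cdot(T+\comp)$.

(c) Conversely, if the hidden problem is solvable in time $T'$, then an instance of the union problem is solvable in time $O(T')$ plus the time for $T'+1$ evaluations of that instance.
\end{theorem}

Part (c) is due to \cite{IKQSS18}, and we recall the argument. If a list is empty, answer $\no$. Otherwise run the hidden algorithm, and answer each trial with the index and label of a violated union. Stop as soon as a trial or the output satisfies all the unions, and answer $\no$ if this never happens. The answers are legal for every instance obtained by picking one member from each list. If the union instance is satisfiable, so is one of these instances, and a solution is found.

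\subsection{The reweighting algorithm}

For use in Section~\ref{sec:thresholds} we work a little more generally. For each label $\lambda$, fix a family $\cc G_\lambda$ of at most $N$ subsets of $W$ such that every constraint with label $\lambda$ is a union of members of $\cc G_\lambda$. Outside Section~\ref{sec:thresholds} we take $\cc G_\lambda=\cc F_\lambda$.

The algorithm keeps a counter $r$, the set $J$ of indices that the oracle has named, and for each $j\in J$ a nonnegative integer weighting $\omega_j$ of $\cc G_{\lambda_j}$. Let $Z_j$ be its total weight, let $\mu_j=\omega_j/Z_j$, and write $\mu_j(a)=\mu_j(\Gamma(a))$. An assignment $a$ is \emph{$\delta$-heavy} if $\mu_j(a)\ge\delta$ for all $j\in J$.

Given sets $B_j\subseteq\cc G_{\lambda_j}$, the \emph{residual constraint} $U_j$ is the union of the members of positive weight outside $B_j$. We call $(B_j)_{j\in J}$ a \emph{blocker} if
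\[
\mbox{the residual instance }(U_j)_{j\in J}\mbox{ is unsatisfiable}
\qquad\mbox{and}\qquad
\sum_{j\in J}\mu_j(B_j)\le\frac12 .
\]
A \emph{move} is either a blocker or an assignment $a$ with $\mu_j(a)>0$ for all $j\in J$. When $J=\emptyset$, the solver supplies a move from the empty instance.

\begin{itemize}
\item[] {\it Initialization.} Set $J=\emptyset$ and $r=0$.
\item[] {\it Loop.} (One pass is a \emph{round}.)
\begin{itemize}
\item If $\prod_{j\in J}Z_j<2^r$, return $\no$. Otherwise find a move.
\item If the move is a blocker, double $\omega_j$ on $B_j$ for every $j\in J$, and increase $r$ by one.
\item If the move is an assignment $a$, submit it, and return it if it is accepted. Otherwise let $j$ be the index named. If $j$ is \emph{new}, that is, not in $J$, add it to $J$ with all weights equal to $1$. In either case set $\omega_j$ to zero on $\Gamma(a)$.
\end{itemize}
\end{itemize}

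\begin{lemma}\label{lem:reweight}
However the moves are chosen, the algorithm is correct and uses at most $6m\ln N+1$ blockers. If all submitted assignments are $\delta$-heavy, it makes at most $m+1+(m\ln N)/\delta$ trials. If $\cc G_\lambda=\cc F_\lambda$, it makes at most $mD+1$ trials in any case.
\end{lemma}

\begin{proof}
Suppose that the hidden instance has a solution $a^*$. For each $j$, choose $R_j^*\in\cc G_{\lambda_j}$ with $a^*\in R^*_j\subseteq C_j$. We claim that throughout the run
\[
\prod_{j\in J}\omega_j(R^*_j)\ge2^r .
\]
A new index contributes the factor $1$. A trial $a$ answered by $j$ lies outside $R_j^*$, so it does not change the weight of $R^*_j$. For a blocker, $a^*\notin U_j$ for some $j$. Since $R_j^*$ has positive weight and contains $a^*$, it lies in $B_j$, and the product at least doubles. The claim follows, and shows that the answer $\no$ is never given for a satisfiable instance.

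Now let the instance be arbitrary, and consider $\Psi=2^{-r}\prod_{j\in J}Z_j$, which starts at $1$. A new index multiplies $\Psi$ by at most $N$. A trial $a$ answered by an old index $j$ multiplies it by $1-\mu_j(a)$. A blocker multiplies it by
\[
\frac12\prod_{j\in J}(1+\mu_j(B_j))\le\frac{e^{1/2}}2<e^{-1/6}.
\]
A move is sought only when $\Psi\ge1$. At that moment, if the earlier trials with old indices contributed the factors $1-p_1,1-p_2,\ldots$, we have
\begin{equation}\label{eq:potential}
e^{-r/6}\prod_i(1-p_i)\ge N^{-m}.
\end{equation}
Thus $r/6+\sum_ip_i\le m\ln N$. Adding the last move and at most $m$ trials with new indices gives the first two bounds.

Finally, a trial answered by an old index $j$ belongs to the union of the members of positive weight before the update, but not after it. That union can shrink at most $D-1$ times. So each index is named at most $D$ times, and at most one trial is accepted. The same argument with $N+1$ in place of $D$ proves termination for general $\cc G_\lambda$.
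\end{proof}

\subsection{Finding moves}

\begin{lemma}\label{lem:det}
For $0<\delta\le1/(2md)$, a blocker or a $\delta$-heavy assignment can be found deterministically with at most $mN+1$ solver calls.
\end{lemma}

\begin{proof}
Start with all $B_j$ empty and call the solver on the residual instance. If it returns a $\delta$-heavy assignment, stop. If it returns $a$ with $\mu_j(a)<\delta$ for some $j$, add $\Gamma(a)$ to $B_j$ and call it again. Since $a\in U_j$, the set $B_j$ grows. If the solver returns $\no$, then Lemma~\ref{lem:breadth}(a) gives $\mu_j(B_j)\le d\delta\le1/(2m)$ for every $j$, so we have a blocker.
\end{proof}

Lemmas~\ref{lem:reweight} and~\ref{lem:det} prove Theorem~\ref{thm:main}(b). To save solver calls we will run the solver on samples. We then need to convert the unsatisfiability of a sampled instance into explicit sets $B_j$. The natural choice is the set of members not contained in the $j$th sampled union, but we cannot test containment. The next lemma avoids this test.

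\begin{lemma}\label{lem:localize}
For $j\in J$, let $H_j$ be a given union of members of $\cc F_{\lambda_j}$, and suppose that $(H_j)_{j\in J}$ is unsatisfiable. With an expected $O(md\log^2N)$ solver calls we can compute sets $B_j\subseteq\Gamma(W\setminus H_j)$ whose residual instance is unsatisfiable.
\end{lemma}

\begin{proof}
Number the indices in $J$ as $1,\ldots,m'$. For $i=m',\ldots,1$ in turn, we construct $B_i$ so that
\[
I_i=(H_1,\ldots,H_{i-1},U_i,\ldots,U_{m'})
\]
is unsatisfiable. The instance $I_{m'+1}$ is unsatisfiable by assumption, and $I_1$ is the residual instance.

Let $Y$ be the set of assignments satisfying $H_1,\ldots,H_{i-1},U_{i+1},\ldots,U_{m'}$. As $I_{i+1}$ is unsatisfiable, $Y$ is disjoint from $H_i$. Start with $B_i=\emptyset$. Call a member \emph{live} if it has positive weight, lies outside $B_i$ and meets $Y$. One solver call decides whether a list of members contains one that meets $Y$.

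While a live member exists, do the following. Put the members of positive weight outside $B_i$ in a uniformly random order. By binary search, find the shortest prefix that contains a live member. Its last member $R$ is uniformly distributed among the live ones, and the solver's answer for this prefix is an assignment $a\in Y\cap R$. Add $\Gamma(a)$ to $B_i$. Since $a\notin H_i$, we keep $B_i\subseteq\Gamma(W\setminus H_i)$. When no live member remains, $I_i$ is unsatisfiable.

Apply Lemma~\ref{lem:breadth}(a) to the uniform distribution on the live members. At most half of them contain a point that lies in less than a $1/(2d)$ fraction of them. So with probability at least $1/2$, whichever $a$ the solver returns, at least a $1/(2d)$ fraction of the live members enters $B_i$. The expected number of repetitions is therefore at most $2(2d\ln N+1)$, and each takes $O(\log N)$ calls.
\end{proof}

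\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $\varepsilon=1/(24m)$, $\delta=\varepsilon/d$ and $\eta=(mN)^{-c}$, for a sufficiently large absolute constant $c$. Take $K$ as in Lemma~\ref{lem:sample}, so that $\varepsilon K=O(d\log(mN))$.

For each $j\in J$ we divide the run into \emph{phases}. A phase of $j$ begins in the round after $j$ enters $J$, after each blocker, and after $Z_j$ falls below $1-\varepsilon$ times its value at the start of the current phase. By (\ref{eq:potential}), at most $(m\ln N)/\varepsilon+1$ phases end for the last reason. With the bound on blockers, there are always $O(m^2\log N)$ phases in total.

At the start of a phase of $j$, denote the current values of $Z_j$ and $\mu_j$ by $Z_j^0$ and $\mu_j^0$. Draw $K$ members from $\mu_j^0$ and set $A_j=\emptyset$. During the phase, $H_j$ denotes the union of the draws that avoid $A_j$. To find a move, call the solver on $(H_j)_{j\in J}$ and proceed as follows.
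\begin{itemize}
\item If it returns a $\delta$-heavy assignment $a$, this is the move. If the oracle then names an old index $j$, add $a$ to $A_j$.
\item If it returns any other assignment $a$, pick $j$ with $\mu_j(a)<\delta$, add $a$ to $A_j$, and call the solver again. We say that $a$ is \emph{discarded}.
\item If it returns $\no$, apply Lemma~\ref{lem:localize}. If $\sum_j\mu_j(B_j)\le1/2$, this blocker is the move. Otherwise \emph{fall back}: use Lemma~\ref{lem:det} for the rest of the run.
\end{itemize}
Every move is a blocker or is $\delta$-heavy. Lemma~\ref{lem:reweight} thus gives correctness and the trial bound, whatever the samples are.

Suppose that all samples are good, and consider a moment when the solver is called on $(H_j)_{j\in J}$. Within a phase, weights change only by being set to zero. The members that contain a submitted point of $A_j$ have lost their weight, and they have $\mu_j^0$-measure at most $\varepsilon$ because the phase has not ended. Each discarded point $a\in A_j$ still satisfies $\omega_j(\Gamma(a))\le\delta Z_j^0$. By Lemma~\ref{lem:breadth}(a), the remaining members of $\Gamma(A_j)$ have $\mu^0_j$-measure at most $d\delta=\varepsilon$. Hence $\mu_j^0(\Gamma(A_j))\le2\varepsilon$, and by goodness
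\begin{equation}\label{eq:few}
\mbox{at most $5\varepsilon K$ of the draws meet $A_j$.}
\end{equation}

This has two consequences. First, a point added to $A_j$ lies in $H_j$, so it meets a draw that avoided $A_j$ until then. By (\ref{eq:few}), at most $5\varepsilon K+1$ points are added during a phase. Apart from at most $m+1$ calls, every call on $(H_j)_{j\in J}$ either adds a point to some $A_j$ or invokes Lemma~\ref{lem:localize}.

Second, every draw in $\Gamma(W\setminus H_j)$ meets $A_j$. By (\ref{eq:few}) and goodness, $\mu_j^0(\Gamma(W\setminus H_j))\le11\varepsilon$. The sets supplied by Lemma~\ref{lem:localize} therefore satisfy
\[
\mu_j(B_j)\le\frac{11\varepsilon}{1-\varepsilon}\le\frac1{2m},
\]
and we never fall back. So with good samples there are $O(m^2\log N\cdot d\log(mN))$ calls outside Lemma~\ref{lem:localize}.

With arbitrary samples, at most $N$ points are added to $A_j$ in a phase. The calls outside Lemma~\ref{lem:localize}, including those after falling back, then number $\poly(m,N)$, with an exponent independent of $c$. Some sample is bad with probability $O(\eta m^2\log N)$, so for large $c$ this event contributes $O(1)$ to the expectation. Lemma~\ref{lem:localize} is invoked at most $6m\ln N+2$ times, and contributes an expected $O(m^2d\log^3N)$ calls. This proves the bound on solver calls.

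For each call we evaluate at most $mN$ constraints, handle $m$ lists of length at most $N$, and compute with weights of $O(m\log N)$ bits. Drawing a sample takes expected time $(N+K)\cdot\poly(m,\log N)$. The time bound follows.
\end{proof}

\section{Hidden Thresholds}\label{sec:thresholds}

We now let $N$ be exponential, and assume that $\comp$ is polynomial in $n$. A \emph{threshold presentation} of a family $\cc F$ consists of $k$ chains
\[
G_{c,1}\supseteq G_{c,2}\supseteq\cdots\supseteq G_{c,L}\qquad(c\in[k])
\]
with the following properties. The numbers $k$ and $\log L$ are polynomial in $n$. Every member of $\cc F$ is a union of sets $G_{c,t}$. Given $c$ and $t$, one can compute in polynomial time a list of members of $\cc F$ whose union is $G_{c,t}$. For the families $\cc F_\lambda$, this computation also receives $\lambda$. A polynomial-size family has such a presentation with $L=1$.

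\begin{theorem}\label{thm:thresholds}
If every $\cc F_\lambda$ has a threshold presentation with $k$ chains of length $L$, then the hidden problem is solvable deterministically with $O(m^2k\log(2kL))$ trials and solver calls, and with additional time polynomial in $n$ and $m$. Hence the hidden problem and the union problem are polynomial time equivalent.
\end{theorem}

\begin{proof}
Run the reweighting algorithm with $\cc G_\lambda=(G_{c,t})_{c,t}$, with $2kL$ in place of $N$, and with $\delta=1/(2mk)$. We find each move with one solver call.

Fix $j\in J$. For each chain $c$, let $\theta_c$ be the least $t$ for which $G_{c,1},\ldots,G_{c,t}$ have total weight at least $\delta Z_j$, and let $\theta_c=L+1$ if there is no such $t$. Put $B_j=\{G_{c,t}:t<\theta_c\}$. Then $\mu_j(B_j)<k\delta=1/(2m)$. If $\theta_c\le L$, the set $G_{c,\theta_c}$ has positive weight and contains the later sets of its chain. Therefore
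\[
U_j=\bigcup_{c:\,\theta_c\le L}G_{c,\theta_c},
\]
and we can write $U_j$ as a polynomial-size list of members of $\cc F_{\lambda_j}$.

Call the solver on the residual instance. If it returns $\no$, we have a blocker. If it returns $a$, then for each $j$ the point $a$ lies in some $G_{c,\theta_c}$, and so in all earlier sets of that chain. Thus $a$ is $\delta$-heavy. Lemma~\ref{lem:reweight} bounds the number of rounds.

Every update doubles or zeroes the weights on a prefix of each chain. For a trial, this prefix is found by binary search. After $i$ rounds, the weights on a chain are constant on each of at most $i+1$ intervals and have at most $i+1$ bits. We store them in this form, and all the computations take polynomial time. The converse reduction is Theorem~\ref{thm:main}(c).
\end{proof}

\begin{corollary}\label{cor:equiv}
Suppose that $\cc R$ has a threshold presentation. Then the following problems are polynomial time equivalent: (a) $\HS_{\CV}$ and $\bigcup\SP$, for any arity; (b) $\HS_\emptyset$ and $\bigcup\XS$, if the arity is constant.
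\end{corollary}

\begin{proof}
For (a), apply the chains of $\cc R$ to the disclosed scope. For (b), apply them to all scopes, which gives at most $k\ell^q$ chains.
\end{proof}

We give two applications, in both of which $D$ can be exponential.

\begin{enumerate}
\item Horn clauses over an ordered alphabet ($\HORN$). The alphabet is $\{0,\ldots,2^n-1\}$, we have $2\le q\le\ell=n$, and all assignments are admissible. The relations are
\[
(y_1\ge\alpha_1\wedge\cdots\wedge y_{q-1}\ge\alpha_{q-1})\Rightarrow y_q\ge\beta,
\qquad\alpha_1,\ldots,\alpha_{q-1},\beta\in\{0,\ldots,2^n\}.
\]
Example~\ref{ex:horn} is the case $q=2$.
\item Hidden bounds. Each constraint has the form $f(x)\le c$. Here $f$ is a polynomial time computable function from some class, and $c$ and the values of $f$ are $b$-bit integers, with $b$ polynomial in $n$. The label is $f$, so only $c$ stays hidden.
\end{enumerate}

\begin{theorem}
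(a) $\HORN$ with the $\CV$-revealing oracle is solvable in polynomial time with $O(m^2qn)$ trials.

(b) Every problem with hidden bounds is polynomial time equivalent to the same problem with known bounds. The reduction makes $O(m^2b)$ trials and solver calls.
\end{theorem}

\begin{proof}
(a) The sets $\{y_i<\alpha\}$ for $i<q$ and the sets $\{y_q\ge\beta\}$ form $q$ chains. Each of these sets is a relation of $\HORN$, and each relation is a union of them. A union of relations is again a relation: take the largest of each $\alpha_i$ and the smallest $\beta$. It remains to solve explicit instances, which is done by the usual propagation. Start from the zero assignment. While some clause is violated, return $\no$ if its $\beta$ is $2^n$, and otherwise raise its last variable to $\beta$. Every solution dominates the current assignment, and each clause is repaired at most once. Now apply Theorem~\ref{thm:thresholds}.

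(b) Each $\cc F_\lambda$ is one chain of length at most $2^b$, and a nonempty union of its members is a member. Apply Theorem~\ref{thm:thresholds} with $k=1$.
\end{proof}

\begin{remark}
{\rm A polynomial equivalence needs some restriction on breadth. With one variable and all singletons as relations, the union problem is trivial, while the hidden one needs $\Omega(w)$ trials. Small breadth alone is not enough either, unless factoring is easy. Let the constraint $(M,y)$ have label $M$, and let it be $\{y\}$ if $y$ is the canonical encoding of the prime factorization of $M$, and empty otherwise. The breadth is $1$ and the union problem is in $\mathrm P$. Yet a hidden algorithm factors $M$ when we answer all its wrong trials with the index $1$ and the label $M$.}
\end{remark}

\section{Competing with the Optimal Number of Trials}\label{sec:competitive}

We return to explicitly listed families. The trial complexity $Q$ can be much smaller than $d$. For example, take $\mathsf{1SAT}$ with the $\emptyset$-revealing oracle. Here $d\ge\ell$, but $Q\le2^{m+1}$, because a random assignment solves a satisfiable instance with probability at least $2^{-m}$. The next theorem replaces $d$ by $Q$ for every CSP. Its algorithm needs to know neither of them.

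\begin{theorem}\label{thm:competitive}
Let $h=\lceil\ell\log_2w\rceil+2$, and suppose that the union problem is solvable in time $T$ on instances with at most $mh$ constraints. Then the hidden problem has a zero-error randomized algorithm that makes an expected
\[
O\big((Q+1)\,m^2\log N\,\log(mh)\big)
\]
trials, and never more than $mD+1$. Its expected running time is $\poly(m,N,h)\cdot(T+\comp)$.
\end{theorem}

The optimal algorithm enters only through the following lemma.

\begin{lemma}\label{lem:fingerprint}
Let $\emptyset\ne J\subseteq[m]$, and let $\nu$ be a distribution on satisfiable instances $(C_j)_{j\in J}$ with fixed labels $\lambda_j$. There is $a\in W$ such that $\Pr_\nu[a\in C_j]\ge1/(2Q+2)$ for all $j\in J$.
\end{lemma}

\begin{proof}
Otherwise each $a$ has an index $j(a)\in J$ with $\Pr_\nu[a\in C_{j(a)}]<1/(2Q+2)$. Draw an instance from $\nu$, and pad it to $m$ constraints by repeating one of them. Let its oracle answer $a$ by $j(a)$ whenever this is legal.

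Fix the random choices of an optimal decision tree. Follow the path on which each trial $a$ is answered by $j(a)$ and its label, stopping if the tree has no such branch. This path does not depend on the instance. It contains at most $Q+1$ assignments, counting the output. With probability greater than $1/2$, each of these assignments $a$ violates $C_{j(a)}$. In that case the actual run follows this path and outputs no solution. The average success probability is thus below $1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:competitive}]
We run the reweighting algorithm. When $J\ne\emptyset$, a move is found in two steps.

\emph{Packing.} Give each $R\in\cc F_{\lambda_j}$ the capacity $\mu_j(R)$, separately for each $j\in J$. Call the solver on the unions of the members of positive remaining capacity. If it returns $a$, choose for every $j$ such a member $C_j$ containing $a$. Give the satisfiable instance $(C_j)_{j\in J}$ a mass equal to the least remaining capacity of its members, and subtract this mass from each of their capacities. Repeat until the solver returns $\no$. Each repetition exhausts a capacity, so there are at most $mN$ of them.

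Let $P$ be the total mass, and let $B_j$ be the set of exhausted members for $j$. The residual instance is unsatisfiable, and $\mu_j(B_j)\le P$. If $P\le1/(2m)$, we have a blocker. Otherwise the masses divided by $P$ form a distribution on satisfiable instances, whose $j$th marginal is at most $2m\mu_j$. By Lemma~\ref{lem:fingerprint} there is a $\gamma$-heavy assignment $a^\circ$, where $\gamma=1/(4m(Q+1))$. Also, the first assignment $a_0$ returned by the solver is a valid move.

\emph{Search.} For an integer $K$, consider the following experiment. For each $j\in J$, form $h$ independent unions, each of $K$ independent draws from $\mu_j$. Call the solver on all these $|J|h$ constraints together.

Let $K^*$ be the least power of two that is at least $\gamma^{-1}\ln(4mh)$, and take $K=K^*$. The probability that $a^\circ$ violates one of the unions is at most $mhe^{-\gamma K}\le1/4$. An assignment with $\mu_j(a)<1/(2K)$ for some $j$ lies in all $h$ unions for that $j$ with probability at most $2^{-h}\le1/(4|W|)$. So with probability at least $1/2$ the instance is satisfiable and all its solutions are $1/(2K^*)$-heavy. In that case the solver returns a $\delta$-heavy assignment, where
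\[
\delta=\frac1{16m(Q+1)\ln(4mh)} .
\]

Put $M=m(N+1)+1$. Then $mD+1\le M$, and $Q\le M$ by Theorem~\ref{thm:main}(b). Hence $K^*\le8m(M+1)\ln(4mh)$. We perform the experiment $\lceil2\log_2M\rceil$ times for every power of two up to this bound. Among $a_0$ and the assignments returned, we take as the move one that maximizes $\min_j\mu_j(a)$.

This move fails to be $\delta$-heavy with probability at most $M^{-2}$. By Lemma~\ref{lem:reweight}, the algorithm is always correct and makes at most $mD+1\le M$ trials. So all trials are $\delta$-heavy except with probability $1/M$, and the expected number of trials is at most $m+2+(m\ln N)/\delta$. The capacities have the common denominator $\prod_jZ_j$, of polynomial bit length, and the time bound follows.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all integers $m\ge2$ and $d,t\ge1$, there is a CSP of arity $1$ whose $N=dm^t$ relations form $d$ chains and have breadth $d$, and for which $\HS_{\CV}$ with $m$ constraints has trial complexity
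\[
Q\ge\frac{d\,t\,m(m-1)}{24}=\Omega\left(\frac{m^2d\log(N/d)}{\log m}\right).
\]
\end{theorem}

When $d\le\sqrt N$, this matches the trial bounds of Theorems~\ref{thm:main} and~\ref{thm:thresholds} up to a factor $O(\log m)$. We do not know whether that factor can be removed.

\begin{proof}
\emph{The CSP.} There are $m$ variables, over the alphabet $[d]\times[m]^t$. A colour $c\in[d]$ and permutations $\pi_1,\ldots,\pi_t$ of $[m]$ determine the assignment $a$ with $a_j=(c,\pi_1(j),\ldots,\pi_t(j))$. Let $W_c$ consist of these assignments of colour $c$, and let $W=\bigcup_cW_c$. The relations are
\[
R_{(c,\theta)}=\{(c,u):u\ge\theta\mbox{ lexicographically}\},\qquad c\in[d],\ \theta\in[m]^t .
\]
They form $d$ chains of nonempty sets, and sets from different chains are disjoint. So the breadth is $d$. The \emph{code} of an assignment is the sequence
\[
\pi_1^{-1}(1),\ldots,\pi_1^{-1}(m),\ \ldots,\ \pi_t^{-1}(1),\ldots,\pi_t^{-1}(m).
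\]

For $b\in W_c$, consider the instance whose $j$th constraint is $R_{b_j}(x_j)$. It is satisfied by $b$, and assignments of other colours violate all its constraints. Let $a\in W_c$ differ from $b$, and let $j$ be the entry of the code of $a$ at the first position where the two codes differ. Say this is the position of $\pi_i^{-1}(v)$. The first $i-1$ permutations of $a$ and $b$ agree. The $i$th one sends $j$ to $v$ in $a$, and to a larger value in $b$, since in $b$ the values $1,\ldots,v$ are taken at other indices. Hence $a$ violates the $j$th constraint. We denote this index by $j(a,b)$. In particular, $b$ is the only solution.

\emph{The hard distribution.} Choose $b^c\in W_c$ for each $c$, and a colour $c^*$, all uniformly and independently. Define $O(a)=j(a,b^c)$ for $a\in W_c\setminus\{b^c\}$, and $O(b^c)=1$. The hidden instance is that of $b^{c^*}$. Its oracle accepts $b^{c^*}$ and otherwise answers by $O$. This is legal, and the disclosed scope is determined by the index.

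Fix a deterministic decision tree of depth $Q$, and run it against $O$, stopping if it has no branch for an answer. Append its output, if any, as one more trial, and then all elements of $W$ in a fixed order. Call $c$ \emph{found} if $b^c$ is among the first $Q+1$ trials of this extended run. The tree can succeed only if $c^*$ is found. The extended run is independent of $c^*$, so the success probability is at most the expected number of found colours divided by $d$.

\emph{The cost of a colour.} Fix $c$ and a position $p$ of the code, say that of $\pi_i^{-1}(v)$. Consider the trials in $W_c$ whose codes agree with that of $b^c$ before $p$. Let $X_{c,p}$ be the number of distinct entries that they try at position $p$ before the correct one is first tried.

Condition on the other colours and on the code of $b^c$ before $p$. The correct entry is then uniform among $m-v+1$ possibilities. Until it is tried, each of the trials under consideration is answered by its own entry at $p$, and all other answers are fixed by the conditioning. So the possibilities are tried in an order that does not depend on the correct entry, and $X_{c,p}$ is uniform on $\{0,\ldots,m-v\}$. The variables $X_{c,p'}$ with $p'<p$ are fixed by the conditioning. Thus, for each $c$, the $X_{c,p}$ are independent. Their sum $X_c$ is symmetric about its mean $E=tm(m-1)/4$, and $\Pr[X_c<E]\le1/2$.

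Each entry counted by $X_{c,p}$ comes from a trial of colour $c$ that precedes $b^c$ and first differs from it at position $p$. Therefore the sum of $X_c$ over the found colours is at most $Q$. At most $Q/E$ found colours have $X_c\ge E$, so the expected number of found colours is at most $d/2+Q/E$. Averaging over the trees of a randomized algorithm gives $2/3\le1/2+Q/(dE)$, that is, $Q\ge dE/6$.
\end{proof}

\end{document}
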